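\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\title{Power-law entanglement growth of polar molecules on 1D lattices with the full dipolar interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider polar molecules pinned to a one-dimensional lattice in a perpendicular DC electric field, with the resonant dipole-dipole interaction kept at all distances. For every field strength, every $\gamma<1/4$ and every sufficiently large time $T$, we construct a product state whose von Neumann entropy across a fixed bond exceeds $T^\gamma$ at time $T$. Throughout the evolution the entropy stays above a linear function of time, whose slope is the density of rotational excitations times their velocity. An accurate Matrix Product State description therefore needs a bond dimension larger than $\exp(T^\gamma)$, and a chain of $L$ molecules can reach an entropy $L^\gamma$ in a time of order $L$. The proof shows that two dilute counter-propagating trains of excitations carry out a circuit of controlled-phase gates. It uses no integrability, no weak coupling and no genericity assumption.
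\end{abstract}

\section{Introduction}

Arrays of ultracold polar molecules combine long-lived rotational states with an interaction that reaches across many lattice sites. These features have made them candidates for quantum computation \cite{DeMille} and for the simulation of quantum magnets \cite{Micheli,Gorshkov11}. Dipolar exchange of rotational excitations has been observed in optical lattices \cite{Yan} and has been used to entangle pairs of trapped molecules \cite{Holland,Bao}.

The entanglement that a long chain generates by itself is much less understood. Olaya-Agudelo and Rodr\'iguez \cite{OR} simulated sixteen LiCs molecules with nearest-neighbor couplings among the $N=0,1$ levels. They reported a steady early growth of the von Neumann entropy at three field strengths, and anticipated a logarithmic behavior at later stages. Their calculation leaves open how far the growth can go, and whether it persists when the $1/r^3$ tail is restored.

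On the rigorous side, the entropy of a dipolar chain grows at most linearly in time \cite{Gong}. Linear growth is what quasiparticle arguments \cite{CC,AC} and simulations \cite{KH} suggest, but proofs have relied on solvable dynamics, such as free fermions \cite{Schuch}, the self-dual kicked Ising chain \cite{BKP} and Rule 54 \cite{KBP}. Lee, Pilatowsky-Cameo and Choi \cite{LPC} recently proved a late-time volume law for almost every local Hamiltonian. Their theorem gives no growth rate and does not decide the question for a prescribed Hamiltonian. The dipolar chain is not known to be integrable, and we are aware of no lower bound on its entanglement that grows as a power of time.

In the present work we prove such a bound at every field strength. The mechanism is the phase acquired by two colliding excitations. Its use as a quantum gate is due to earlier authors: Gorshkov \emph{et al.} \cite{Gorshkov10} proposed it for the nearest-neighbor XX chain, and Childs, Gosset and Webb \cite{CGW} controlled many wave-packet collisions rigorously, for finite-range interactions on specially designed graphs. Here the lattice is a uniform line, both hopping and interaction have infinite range, and the initial state is a product over single molecules. The new steps are a collision estimate for this setting and an entropy bound that survives the accumulated errors.

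Section \ref{model} introduces the Hamiltonian and the initial states. Section \ref{dyn} treats the motion of one, two and many excitations. The entanglement bound is stated and proved in sect.~\ref{ent}, and sect.~\ref{concl} discusses its scope.

\section{Model and methods}\label{model}

\subsection{Resonant Hamiltonian of the pinned molecules}

One rigid $^1\Sigma$ rotor sits on each site $x\in\mathbb Z$ of a lattice with spacing $a_0$. The chain lies along $X$ and the field along $Z$, so two molecules $r$ sites apart interact through
\[
(a_0r)^{-3}\left(d^Y\!\otimes d^Y+d^Z\!\otimes d^Z-2\,d^X\!\otimes d^X\right).
\]
The four dressed levels are the ground state $\ket0$, the state $\ket Z$ derived from $\ket{1,0}$, and the real combinations $\ket X,\ket Y$ of $\ket{1,\pm1}$. The rotational splitting is much larger than the interaction. As in the exciton description \cite{Herrera,OR}, we work with the resonant Hamiltonian, which keeps the matrix elements conserving the populations of the multiplets $\{0\}$, $\{Z\}$ and $\{X,Y\}$.

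The reflections $X\to-X$ and $Y\to-Y$ forbid a pair $\ket{0,Y}$ from turning into $\ket{0,X}$ or $\ket{X,0}$, and they give $\langle X|\mathbf d|Y\rangle=0$. Hence the states built from $\ket0$ and $\ket Y$ form an invariant subspace of the four-level chain at every field. It suffices to find our initial states there. With $\hat P_x^\dagger=\ket Y\langle0|_x$ and $\hat n_x=\hat P^\dagger_x\hat P_x$, the Hamiltonian on this subspace is
\begin{equation}\label{H}
H=\sum_{x<y}J(x-y)\left(\hat P_x^\dagger\hat P_y+\hat P_y^\dagger\hat P_x+\Delta\,\hat n_x\hat n_y\right)-\varepsilon(k)\sum_x\hat n_x ,\qquad J(s)=|s|^{-3},\quad J(0)=0 .
\end{equation}
Here $\hbar=1$, the energy unit is $d_{0Y}^2/a_0^3$ with $d_{0Y}=\langle0|d^Y|Y\rangle$, and
\[
\Delta=\big(\langle Y|d^Z|Y\rangle-\langle0|d^Z|0\rangle\big)^2/d_{0Y}^2\ \ge0 .
\]
The element $d_{0Y}$ never vanishes, because $\ket0$ is positive and $\ket Y$, the lowest state odd in $Y$, has the sign of $Y$. The field enters only through $\Delta$ and the energy unit.

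The last term of \eqref{H} generates single-molecule rotations that commute with the rest. It does not affect entanglement, and we have chosen its coefficient in terms of the exciton band
\[
\varepsilon(q)=\sum_sJ(s)e^{iqs},\qquad \varepsilon''(q)=2\ln|2\sin(q/2)| .
\]
The band is even and continuously differentiable, it is analytic on $(0,2\pi)$, and $\varepsilon''$ is integrable. Since $\varepsilon'(0)=\varepsilon'(\pi)=0$ and $\varepsilon''$ changes sign once in between, $\varepsilon$ decreases strictly on $[0,\pi]$. Its minimum has $\varepsilon''(\pi)=2\ln2$. We use the carrier momentum and velocity
\[
k=\pi+\kappa,\qquad v=\varepsilon'(k)>0,
\]
where the small constant $\kappa>0$ depends only on $\Delta$ and is fixed in sect.~\ref{ent}.

All our states have a bounded number of excitations, so $H$ acts on them as a bounded operator. We write $S(t)=-\sum_\alpha\lambda_\alpha^2\ln\lambda_\alpha^2$ for the entropy across the bond between sites $0$ and $1$, where $\lambda_\alpha$ are the Schmidt coefficients.

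\subsection{Initial states and time evolution}

Fix $0<\eta<1/4$. Let $T$ be large, let $\ell$ be an integer with $T^{1/2+\eta}\le\ell\le T$, and set
\[
\tau=\ell/v,\qquad n=\lfloor T/\tau\rfloor+1 .
\]
We divide the chain into \emph{slots} $I_a=\{a\ell+1,\dots,(a+1)\ell\}$ with centers $c_a$. Choose a smooth function $f$ supported in $(-\frac14,\frac14)$ with $\int|f|^2=1$. For $-n\le a<n$ define the wave packets
\begin{equation}\label{packet}
\varphi_a(x,t)=\frac{e^{\pm ikx}}{\sqrt\ell}\,f_t\Big(\frac{x-c_a\mp vt}{\ell}\Big),\qquad
f_t=\sum_{j=0}^{M}\frac1{j!}\Big(\frac{i\varepsilon''(k)\,t}{2\ell^2}\Big)^{j}f^{(2j)},
\end{equation}
with $M=\lceil1/\eta\rceil$. The upper signs apply to even $a$, which move to the right, and the lower signs to odd $a$. For $0\le t\le T+\tau$ we have $t/\ell^2=O(T^{-2\eta})$. Thus $f_t$ has the support of $f$ and bounded derivatives, and $\|\varphi_a(t)\|=1+o(1)$.

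Given $0<\mu\le\frac12$, put $z^2=\mu/(1-\mu)$ and let $\bar\varphi_a$ be the normalized packet at $t=0$. The initial state is
\begin{equation}\label{init}
\ket{\Psi(0)}\ \propto\ \bigotimes_{a=-n}^{n-1}\ \bigotimes_{x\in I_a}\big(\ket0+z\,\bar\varphi_a(x)\ket Y\big),
\end{equation}
with all other molecules in $\ket0$. It is a product over single molecules. For small $\mu$, its excitation density in the occupied region is $\varrho=\mu/\ell$ to leading order.

The time interval $[m\tau,(m+1)\tau]$ is called \emph{round} $m$. During this round we group the slots into \emph{cells} $I_j\cup I_{j+1}$ with $j\equiv m \pmod 2$. A cell contains the right mover $a=j-m$ and the left mover $b=j+1+m$, whenever these labels exist. The two exchange slots during the round and stay at least $\ell/4$ away from all other cells.

We compare the true evolution with explicit trial states through Duhamel's inequality
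\begin{equation}\label{duh}
\big\|e^{-iH(t-t_0)}\Phi(t_0)-\Phi(t)\big\|\le\int_{t_0}^t\|\cL\Phi\|\,dt',\qquad \cL=H-i\partial_t .
\end{equation}
We also use summation by parts: if the partial sums of $a_x$ are bounded by $B$, then $|\sum a_xb_x|$ is at most $B$ times the supremum plus the total variation of $b_x$. The symbol $O_j$ denotes a function of $r$ bounded by $C(1+|r|)^{-j}$. Constants $C$ may depend on $\Delta,\eta,\kappa$ and $f$, but not on $T,\ell,\mu$ or $t$.

\section{Dynamics of the rotational excitations}\label{dyn}

\subsection{One excitation: free propagation}

\begin{lemma}\label{one}
For $0\le t\le T+\tau$ we have $\|\cL\varphi_a\|\le C\ell^{-3}$.
\end{lemma}

\begin{proof}
Take $a$ even, the other case being its mirror image. Regard the envelope as a function on the real line. Then $H$ acts on it as the Fourier multiplier
\[
\varepsilon(k+q)-\varepsilon(k)=vq+\tfrac12\varepsilon''(k)q^2+O(|q|^3),
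\]
where the bound holds for all real $q$. The first term cancels the time derivative of the moving center. The second cancels the time derivative of $f_t$, up to the last term of the sum in \eqref{packet}. That term leaves a norm $O(\ell^{-2}(t/\ell^2)^M)=O(\ell^{-3})$. The remainder produces a function with $H^1(\mathbb R)$ norm $O(\ell^{-3})$, and the inequality $\sum_{x\in\mathbb Z}|F(x)|^2\le C\|F\|_{H^1}^2$ completes the proof.
\end{proof}

\subsection{Two excitations: the scattering phase}

A two-excitation state is a symmetric function $\Phi(x,y)$ that vanishes at $x=y$. For $x\neq y$,
\begin{equation}\label{H2}
H\Phi(x,y)=\sum_sJ(s)\big[\Phi(x+s,y)+\Phi(x,y-s)\big]+\big[V(x-y)-2\varepsilon(k)\big]\Phi(x,y),\qquad V=\Delta J .
\end{equation}
On even functions of $r=x-y$ this reduces to
\[
hw(r)=2\sum_sJ(s)w(r+s)+[V(r)-2\varepsilon(k)]w(r),\qquad r\ne0 .
\]
Write $e_\pm(r)=e^{\pm ik|r|}$. The next lemma is a lattice dipolar version of the familiar fermionization of slow impenetrable bosons \cite{Girardeau}.

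\begin{lemma}\label{scat}
Let $\Delta\ge0$. For all sufficiently small $\kappa>0$:

(i) There is an even solution of $hu=0$ with $u(0)=0$, of the form $u=e_-+\zeta e_++\tilde u$ with $\tilde u=O_2$. Moreover $\zeta\to-1$ as $\kappa\to0$.

(ii) For every even summable $\sigma$, the equation $hw=\sigma$ has a bounded even solution with $w(0)=0$.
\end{lemma}

\begin{proof}
Multiply all functions by $(-1)^r$. This replaces $k$ by $\kappa$ in $e_\pm$ and turns $h-V$ into the multiplier $h_0=2\omega(q)-2\omega(\kappa)$, where $\omega(q)=\varepsilon(\pi+q)$. Constants called $C$ in this proof are uniform in small $\kappa$.

\emph{Green function.} Define
\[
\hat g(q)=\frac1{2\omega(q)-2\omega(\kappa)}-\frac{\sin\kappa}{v}\,\frac1{2\cos\kappa-2\cos q}.
\]
Near $q=0$, $\omega$ is an analytic function of $\cos q$ with nonzero derivative. The poles therefore cancel, and $\hat g$ is jointly analytic near $(q,\kappa)=(0,0)$. Elsewhere the denominators stay away from zero and $\omega''$ is integrable. Hence the Fourier coefficients $g(r)$ are real, even and continuous in $\kappa\ge0$, with $|g(r)|\le C(1+|r|)^{-2}$.

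The multiplier $2\cos\kappa-2\cos q$ sends $ie^{i\kappa|r|}/(2\sin\kappa)$ to $\delta_0$. Also $h_0$ is this multiplier times one with summable Fourier coefficients. It follows that
\[
G(r)=\frac{i}{2v}e^{i\kappa|r|}+g(r)\qquad\text{satisfies}\qquad h_0G=\delta_0 .
\]
Since $v/\kappa\to2\ln2$, we have $|G(0)|\ge1/(C\kappa)$. The difference $D(r)=G(r)-G(0)$ obeys $|D(r)-D(r')|\le C|r-r'|$ and $|D(r)|\le C\min(|r|,1/\kappa)$.

\emph{Hard core.} The kernel
\[
\cG(r,r')=G(r-r')-\frac{G(r)G(r')}{G(0)}=D(r-r')-D(r)-D(r')-\frac{D(r)D(r')}{G(0)}
\]
is bounded for fixed $\kappa$. For summable $\sigma$, the function $\cG\sigma$ vanishes at the origin and solves $h_0\cG\sigma=\sigma$ elsewhere. The bounds on $D$ give $|\cG(r,r')|\le C\min(|r|,|r'|)$. As $\kappa\to0$, the explicit form of $G$ shows that
\begin{align*}
D(r)&\to\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{\cos qr-1}{2\omega(q)-2\omega(0)},\\
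\cG(r,r')&\to\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{(e^{iqr}-1)(e^{-iqr'}-1)}{2\omega(q)-2\omega(0)} .
\end{align*}
The limiting kernel is positive semidefinite.

\emph{Interaction.} Let $\cK=V^{1/2}\cG V^{1/2}$. Its squared matrix elements are at most $C|r|^{-2}|r'|^{-2}$. By dominated convergence, $\cK$ tends in Hilbert--Schmidt norm to a positive semidefinite operator. Thus $\|(1+\cK)^{-1}\|\le2$ for small $\kappa$. For every bounded even $w_0$, the equation $w+\cG Vw=w_0$ then has the bounded even solution
\[
w=w_0-\cG V^{1/2}(1+\cK)^{-1}V^{1/2}w_0 .
\]
The choice $w_0=\cG\sigma$ proves (ii).

For (i) take $w_0=u_0=2\cos\kappa r-2G(r)/G(0)$, which vanishes at $r=0$ and solves $h_0u_0=0$ elsewhere. Call the solution $u$. Since $Vu$ is even and $O_3$, inserting the form of $G$ gives
\[
\cG Vu=\frac{i}{4v}\,e^{i\kappa|r|}\sum_{r'}Vu\,u_0+O_2 .
\]
So $u$ has the stated form, with
\[
\zeta=1-\frac{i}{vG(0)}-\frac{i}{4v}\sum_{r}Vu\,u_0 .
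\]
The first two terms tend to $-1$, because $vG(0)\to i/2$. Next, $|u_0(r)|\le C\min(\kappa|r|,1)$, so
\[
\Big|\sum Vu\,u_0\Big|\le2\sum V|u_0|^2\le C\kappa^2\ln(1/\kappa).
\]
The last term of $\zeta$ therefore tends to zero.
\end{proof}

\subsection{Two excitations: a collision inside a cell}

We now turn the stationary solution into a collision of packets. Denote by $\varphi_a\varphi_b$ the state with one excitation in each of two disjoint packets.

\begin{lemma}\label{coll}
Let $a$ (even) and $b$ (odd) share a cell in round $m<n$. There is a two-excitation state $\Phi(t)$, defined during this round, with the following properties.

(i) At the start $\Phi=\varphi_a\varphi_b$, and at the end $\|\Phi-\zeta\varphi_a\varphi_b\|\le C/\ell$.

(ii) $\|\cL\Phi\|\le C\ell^{-2}\ln\ell$.

(iii) Both excitations stay at least $\ell/4$ away from all other cells, and $|\sum_{x\in I}\Phi(x,y)|\le C/\ell$ for every $y$ and every interval $I$.

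In particular $\zeta=e^{i\theta}$ with $\theta$ real.
\end{lemma}

\begin{proof}
Put $R=(x+y)/2$ and write $\varphi_a(x,t)\varphi_b(y,t)=A(R,x-y)e^{ik(x-y)}$. The envelope $A(R,\xi)$ is supported in a region of diameter $O(\ell)$ on which $|\xi|\le3\ell/2$. Its derivatives of order $j$ are $O(\ell^{-1-j})$. The same holds for $\ell\,\partial_\xi A$, and we call any such function an envelope. From \eqref{packet},
\begin{equation}\label{dt}
-i\partial_tA=2iv\,\partial_\xi A+O(\ell^{-3}),
\end{equation}
and likewise for $\ell\,\partial_\xi A$.

\emph{Action of $H$ on a modulated wave.} Let $B$ be an envelope and $w$ a bounded even function. We apply the right side of \eqref{H2} term by term, since only the complete trial state needs to vanish on the diagonal. We claim that, for $r\neq0$,
\begin{equation}\label{mod}
H\big[B(R,|r|)w(r)\big]=B\,hw+\partial_\xi B\;\Gamma w+O(\ell^{-2}\ln\ell).
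\end{equation}
Here the error is measured in norm, $B$ and $\partial_\xi B$ are evaluated at $(R,|r|)$, and
\[
\Gamma w(r)=2\sum_sJ(s)\big(|r+s|-|r|\big)w(r+s).
\]
Indeed, the error is the sum over $s$ of $J(s)w(r+s)$ times
\[
B(R+\tfrac s2,|r+s|)+B(R-\tfrac s2,|r+s|)-2B-2(|r+s|-|r|)\partial_\xi B .
\]
For $|s|\le\ell$ this is $O(s^2\ell^{-3})$ on $O(\ell^2)$ pairs of sites, so its norm is $O(s^2/\ell^2)$. For $|s|>\ell$ its norm is $O(|s|/\ell)$ term by term. Summing against $|s|^{-3}$ proves \eqref{mod}.

For $r>0$, separating the hops that cross the origin gives
\begin{align*}
he_\pm&=Ve_\pm\pm4i\sum_{j\ge1}\frac{\sin kj}{(r+j)^3},\\
\Gamma e_\pm&=\mp2iv\,e_\pm+2\sum_{j\ge1}\frac{(j-r)e^{\pm ikj}+(j+r)e^{\mp ikj}}{(r+j)^3}.
\end{align*}
Summation by parts yields $he_\pm=O_3$ and $(\Gamma\pm2iv)e_\pm=O_2$. Also $\Gamma\tilde u=O_2$, since it is bounded by a convolution of two $O_2$ functions.

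\emph{The trial state.} Abbreviate $A_\pm=A(R,\pm|r|)$ and $A'_\pm=(\partial_\xi A)(R,\pm|r|)$. Let $w_+=u-e_-=\zeta e_++\tilde u$, and start from
\[
\Phi_0=A_-e_-+A_+w_+ .
\]
This vanishes at $r=0$. Using \eqref{dt}, \eqref{mod} and $hw_+=-he_-$, we find
\[
\cL\Phi_0=(A_--A_+)\,he_-+A'_-(2iv-\Gamma)e_-+A'_+(2iv+\Gamma)w_++O(\ell^{-2}\ln\ell).
\]
Now $A_--A_+=-2|r|A_+'+O(r^2\ell^{-3})$ and $A_-'=A_+'+O(|r|\ell^{-3})$. After multiplication by the $O_3$ and $O_2$ factors, these remainders are $O(\ell^{-3}/|r|)$ for $O(\ell)$ values of $R$. Their norm is thus $O(\ell^{-5/2})$, and
\begin{gather*}
\cL\Phi_0=A_+'\,\sigma+O(\ell^{-2}\ln\ell),\\
\sigma=-2|r|\,he_-+(2iv-\Gamma)e_-+(2iv+\Gamma)w_+=O_2 .
\end{gather*}
The function $\sigma$ is even and does not depend on $\ell$ or $t$. Lemma \ref{scat}(ii) provides a bounded even $u_1$ with $u_1(0)=0$ and $hu_1=-\sigma$. We set
\[
\Phi=\Phi_0+A_+'u_1 .
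\]
Applying \eqref{dt} and \eqref{mod} to the envelope $\ell\,\partial_\xi A$ gives $\cL[A_+'u_1]=-A_+'\sigma+O(\ell^{-2})$, because $u_1$ and $\Gamma u_1$ are bounded. This proves (ii).

At the start of the round $A$ is supported on $\xi\le-\ell/2$, so $\Phi=A_-e_-=\varphi_a\varphi_b$. At the end it is supported on $\xi\ge\ell/2$, so
\[
\Phi=\zeta\varphi_a\varphi_b+A_+\tilde u+A_+'u_1 .
\]
The last two terms have norms $O(\ell^{-2})$ and $O(\ell^{-1})$, which proves (i).

The support in (iii) is inherited from the packets. For the partial sums, treat $x<y$ and $x>y$ separately. The plane-wave terms contribute $O(1/\ell)$ by summation by parts. The term $A_+\tilde u$ does so because $\tilde u$ is summable, and $A'_+u_1$ does so because it is $O(\ell^{-2})$ on $O(\ell)$ sites.

Finally, (i), (ii) and \eqref{duh} show that the unitary $e^{-iH\tau}$ maps a vector of norm $1+o(1)$ to one of norm $|\zeta|+o(1)$ as $T\to\infty$. Since $\zeta$ does not depend on $T$, $|\zeta|=1$.
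\end{proof}

\subsection{Many excitations: a circuit of phase gates}

Attach a qubit $\nu_a\in\{0,1\}$ to each packet, recording whether it is empty or occupied. Define
\begin{equation}\label{circuit}
\psi_0=\bigotimes_a\big(\sqrt{1-\mu}\,\ket0+\sqrt\mu\,\ket1\big),\qquad
\psi_m=\exp\Big(i\theta\sum_{\substack{a\text{ even},\ b\text{ odd}\\0<b-a<2m}}\nu_a\nu_b\Big)\psi_0 .
\end{equation}
The sum runs over the pairs that have met in the first $m$ rounds.

During round $m$, let $W_c(t)$ send the states $\ket{00},\ket{10},\ket{01},\ket{11}$ of the qubits of cell $c$ to the empty cell, $\varphi_a(t)$, $\varphi_b(t)$ and $\Phi(t)$. Each image is divided by its norm at the start of the round, and missing qubits are set to $0$. Let $W_m(t)=\bigotimes_cW_c(t)$. At $t=m\tau$ this is an isometry.

\begin{lemma}\label{many}
For $m<n$ and $t$ in round $m$ we have $\|W_m(t)\|\le C$ and
\begin{equation}\label{err}
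\big\|e^{-iHt}W_0(0)\psi_0-W_m(t)\psi_m\big\|\le C\Big[\frac{n^2}{\ell^2}+n\big(\mu\sqrt n+n\mu^2\big)\frac{\ln\ell}{\ell}\Big].
\end{equation}
\end{lemma}

\begin{proof}
Lemmas \ref{one} and \ref{coll} with \eqref{duh} give $\|W_c(t)\|\le1+C\ell^{-1}\ln\ell$. At most $2n$ cells contain packets, and $n\ell^{-1}\ln\ell\to0$. Hence every product of the $W_c$ has bounded norm.

Write $H=\sum_cH_c+H'$, where $H_c$ collects the terms inside cell $c$.

\emph{Errors inside the cells.} The vector $(H_c-i\partial_t)W_c\ket{\nu_a\nu_b}$ is the projection of $\cL W_c\ket{\nu_a\nu_b}$ onto configurations inside $c$. Its norm is therefore zero, $O(\ell^{-3})$ or $O(\ell^{-2}\ln\ell)$ for zero, one or two excitations.

Decompose $\psi_m$ according to the number of excitations in every cell. The maps just described preserve these numbers, so the images of different components are orthogonal. Let $Q$ count the doubly occupied cells. Applying the triangle inequality within each component gives
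\begin{equation}\label{inside}
\Big\|\Big(\sum_cH_c-i\partial_t\Big)W_m\psi_m\Big\|\le C\big(n\ell^{-3}+\ell^{-2}\ln\ell\,\|Q\psi_m\|\big).
\end{equation}
In $\psi_m$, the variable $Q$ is binomial with at most $n$ trials of probability $\mu^2$. Thus $\|Q\psi_m\|\le\mu\sqrt n+n\mu^2$.

\emph{Couplings between cells.} Number the cells consecutively. Each holds at most two excitations, at least $\ell/4$ away from all other cells. The diagonal part of $H'$ thus contributes $O(n\ell^{-3})$.

The hopping from $c$ to $c'\neq c$ is $\sum_{y\in c'}\hat P_y^\dagger\hat B_y$, with $\hat B_y=\sum_{x\in c}J(y-x)\hat P_x$. On the support of the excitations, $J(y-x)$ is monotone in $x$ and is $O((\ell|c-c'|)^{-3})$. The partial sums of a packet are $O(\ell^{-1/2})$. Those of $\Phi(\cdot,y')$ are $O(\ell^{-1})$ for each of the $O(\ell)$ positions $y'$ of the second excitation. Summation by parts therefore gives
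\[
\|\hat B_yW_c\|\le C\,\ell^{-1/2}\,(\ell|c-c'|)^{-3}.
\]
After the hop, $c'$ holds at most three excitations, so each final configuration receives at most three terms. By the Cauchy--Schwarz inequality,
\[
\Big\|\sum_{y\in c'}\hat P_y^\dagger\hat B_yW_m\psi_m\Big\|^2\le3\sum_{y\in c'}\|\hat B_yW_m\psi_m\|^2\le C(\ell|c-c'|)^{-6}.
\]
Summing the square roots over all $c'$ and the at most $2n$ cells $c$ with packets gives $\|H'W_m\psi_m\|\le Cn\ell^{-3}$.

\emph{Joining the rounds.} By Lemma \ref{one} and \eqref{duh}, the norm of a packet changes by $O(\ell^{-2})$ during a round. At the end of the round, $W_c$ therefore differs from the normalized encoding, preceded by the gate $e^{i\theta\nu_a\nu_b}$, by $O(\ell^{-2})$ on single excitations. On pairs it differs by $O(\ell^{-1})$, by Lemma \ref{coll}(i). Replace the cells one at a time and use the same orthogonality as above. At $t=(m+1)\tau$ this gives
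\[
\|W_m\psi_m-W_{m+1}\psi_{m+1}\|\le C\big(n\ell^{-2}+\ell^{-1}\|Q\psi_m\|\big).
\]
We add this to the integral of \eqref{inside} and of the bound on $H'$ over a round of length $\ell/v$. Summing over at most $n$ rounds proves \eqref{err}.
\end{proof}

\section{Entanglement evolution}\label{ent}

Set
\[
\Lambda=4-\sqrt{8+8|\cos(\theta/2)|}.
\]
By Lemma \ref{scat}, $\Lambda\to4-2\sqrt2>1.17$ as $\kappa\to0$. We now fix $\kappa$ so small that this lemma applies and $\Lambda\ge1.1$. This fixes $v$ as a function of $\Delta$ alone.

\begin{theorem}
Let $\Delta\ge0$ and $0<\eta<1/4$. Take the product state \eqref{init} with
\[
\ell=\lceil T^{1/2+\eta}\rceil,\qquad\mu=T^{-1/4},\qquad\varrho=\mu/\ell .
\]
For all sufficiently large $T$, its evolution under \eqref{H} satisfies
\begin{equation}\label{main}
S(t)\ \ge\ \varrho\,v\,t-4\ln T\qquad(0\le t\le T).
\end{equation}
In particular $S(T)\ge\frac v2\,T^{1/4-\eta}$. Moreover, the overlap of $\Psi(t)$ with any normalized state of Schmidt rank at most $T^{-4}e^{\varrho vt}$ across the same bond tends to zero as $T\to\infty$, uniformly in $t\le T$.
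\end{theorem}

We first bound the purity of the ideal circuit. During round $m$ we cut the chain after site $0$ if $m$ is even, and after site $\ell$ if $m$ is odd. In both cases the cut is a boundary between cells, so it divides the qubits into two groups. Let $\Pi_m$ be the purity of the reduced state of $\psi_m$ on either group, and put $p=\mu(1-\mu)\le\frac14$.

\begin{lemma}\label{pur}
For $m<n$ we have $\Pi_m\le\sqrt{2m+1}\;e^{-\Lambda p(m-1)}$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. After $m\ge1$ rounds, the right mover $a$ is in slot $a+m$ and the left mover $b$ is in slot $b-m$. If they have met, $a$ lies to the right of $b$. The gates of \eqref{circuit} that cross the cut are therefore those with $-m\le a<b\le m-1$ for even $m$, and those with $-m+1\le a<b\le m$ for odd $m$. All gates commute, and the others do not change the Schmidt coefficients.

Call the qubits of the relevant right movers $r_1,\dots,r_m$ and those of the left movers $l_1,\dots,l_m$, in increasing order of their labels. The crossing gates multiply to $\exp(i\theta\sum_{i\le j}r_il_j)$. Tracing out the left movers gives
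\[
\Pi_m=\mathbb E\prod_{i=1}^m\big|1-\mu+\mu e^{i\theta Z_i}\big|^2,\qquad Z_i=\sum_{j\ge i}(l_j-l_j'),
\]
where the $l_j,l'_j$ are independent and equal $1$ with probability $\mu$. Read from $i=m$ downwards, $Z_i$ is a random walk from $0$ that takes each of the steps $\pm1$ with probability $p$.

On square-summable functions of $Z\in\mathbb Z$, let $U_1$ be the shift and $U_2$ multiplication by $e^{i\theta Z}$. Set
\[
K_j=1-p\,(2-U_j-U_j^\dagger),\qquad 0\le K_j\le1 .
\]
Then $K_1$ is the transition operator of the walk and $K_2$ is the weight in the product. The walk stays in $[-m,m]$, so
\[
\Pi_m=\big\langle\delta_0,(K_1K_2)^m\mathbf 1_{[-m,m]}\big\rangle\le\sqrt{2m+1}\;\big\|K_1^{1/2}K_2^{1/2}\big\|^{2(m-1)} .
\]
Positive operators obey $\|K_1^{1/2}K_2^{1/2}\|\le\frac12\|K_1+K_2\|$ \cite{BK}. Here
\[
\tfrac12(K_1+K_2)=1-\tfrac p2(4-F_1-F_2),\qquad F_j=U_j+U_j^\dagger .
\]
The sum $F_1+F_2$ is Harper's operator, whose norm has been studied in detail \cite{BVZ}. An elementary estimate suffices for us. The anticommutator of $F_1$ and $F_2$ is a sum of four unitaries with coefficients $1+e^{\pm i\theta}$, so
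\[
\|F_1+F_2\|^2\le8+8|\cos(\theta/2)| .
\]
Hence $\frac12\|K_1+K_2\|\le1-\Lambda p/2\le e^{-\Lambda p/2}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of the Theorem]
\emph{Preparation.} The component of \eqref{init} with at most one excitation in each slot is a positive multiple of $W_0(0)\psi_0$. Its weight in slot $a$ is
\[
\frac{1+z^2}{\prod_x(1+z^2|\bar\varphi_a(x)|^2)}\ \ge\ (1+z^2)e^{-z^2}\ \ge\ 1-\frac{z^4}2 .
\]
Therefore $\|\Psi(0)-W_0(0)\psi_0\|\le C\mu\sqrt n$. Since $n=O(T^{1/2-\eta})$, this is $O(T^{-\eta/2})$.

\emph{Propagation.} The two terms in \eqref{err} are $O(T^{-4\eta})$ and $O(T^{-5\eta/2}\ln T)$. With $m=\lfloor t/\tau\rfloor$, we obtain uniformly in $t\le T$
\begin{equation}\label{close}
\|\Psi(t)-W_m(t)\psi_m\|=o(1).
\end{equation}

\emph{Overlap with states of low rank.} Let $\Theta$ be a unit vector of Schmidt rank at most $\chi$ across the bond $(0,1)$. Project it onto configurations with at most two excitations in slot $I_0$. This leaves its overlap with $W_m(t)\psi_m$ unchanged. The allowed states of the slot span at most $\ell^2$ dimensions, so the projected vector has rank at most $\chi\ell^2$ across the cut used in Lemma \ref{pur}. The map $W_m(t)^\dagger$ is bounded and factorizes across that cut, so it does not increase this rank.

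By the Cauchy--Schwarz inequality, the $\chi\ell^2$ largest Schmidt weights of $\psi_m$ sum to at most $(\chi\ell^2\Pi_m)^{1/2}$. With \eqref{close} we conclude that
\begin{equation}\label{overlap}
|\langle\Theta|\Psi(t)\rangle|\le o(1)+C(\chi\ell^2\Pi_m)^{1/4}.
\end{equation}
Choose $\chi=T^{-3}e^{\Lambda pm}$. Lemma \ref{pur} makes the right side $o(1)$. Since $\mu m\ge\varrho vt-\mu$, $\Lambda\ge1.1$ and $\mu\to0$, for large $T$ we have
\begin{equation}\label{chi}
\ln\chi\ge1.05\,\varrho vt-4\ln T .
\end{equation}
This proves the statement about overlaps.

\emph{Entropy.} If $\chi<1$, the right side of \eqref{main} is negative by \eqref{chi}. Otherwise, \eqref{overlap} says that the $\lfloor\chi\rfloor$ largest weights $\lambda_\alpha^2$ of $\Psi(t)$ have total $o(1)$. Each remaining weight is at most $1/\chi$. Hence
\[
S(t)\ge(1-o(1))\ln\chi\ge\frac{\ln\chi}{1.05},
\]
and \eqref{chi} gives \eqref{main}.
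\end{proof}

Since $\eta$ is arbitrary, $S(T)>T^\gamma$ for any prescribed $\gamma<1/4$. A Matrix Product State of bond dimension $\chi$ has Schmidt rank at most $\chi$. Any such state with a fixed nonzero fidelity at time $T$ therefore needs $\chi>\exp(T^\gamma)$. This applies to the Time-Evolving Block Decimation algorithm \cite{Vidal} and to every other method that stores the state in this form. The same argument has three further consequences.

\emph{Finite chains.} Keep only the molecules with $|x|\le3vT$. The Hamiltonian becomes the restriction of \eqref{H} plus a one-body potential caused by the missing static dipoles. The trial states are supported in $|x|\le2vT+O(\ell)$, where this potential is $O(T^{-2})$. It adds $O(n/T)=o(1)$ to \eqref{err}, and the proof is otherwise unchanged. Thus an open chain of $L$ molecules, started in a suitable product state, reaches a half-chain entropy above $L^\gamma$ in a time of order $L$. The logarithmic behavior anticipated in Ref.~\cite{OR} is therefore not a ceiling for product initial states.

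\emph{Weakly entangled initial states.} Start instead from $W_0(0)\psi_0$ with $\mu=\frac12$. This state has Schmidt rank at most $2$ on every bond and no entanglement across the bond $(0,1)$. There is now no preparation error. For $\ell=\lceil T^{2/3+\eta}\rceil$ the error \eqref{err} is $O(T^{-3\eta}\ln T)$. Equation \eqref{overlap}, with the same choice of $\chi$, then gives $S(T)\ge c\,T^{1/3-\eta}$ with $c>0$.

\emph{Nearest-neighbor couplings.} If $J$ is truncated to $|s|=1$, as in Ref.~\cite{OR}, then $\varepsilon(q)=2\cos q$. This band has all the properties used above, and the tail sums are absent. The Theorem therefore also holds for the truncated model, at every $\Delta\ge0$.

\section{Conclusions}\label{concl}

We have shown that a chain of polar molecules, with its resonant dipolar interaction kept at all distances, turns suitable product states into states of entropy $T^\gamma$ within a time $T$. This holds for every $\gamma<1/4$ and at every strength of the perpendicular field. During the whole interval the entropy is at least the excitation density times the distance traveled by an excitation, up to a logarithmic offset. The field enters the argument only through the anisotropy $\Delta\ge0$, and the collision phase of slow excitations is close to $\pi$ whatever its value.

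The result has definite limits. The initial state depends on $T$ and becomes more dilute as $T$ grows, so linear growth for all times from one fixed state is not proved. Our states also differ from the spatially uniform ones simulated in Ref.~\cite{OR}, and we do not reproduce those curves. In the resonant model used here the uniform rotational ground state is stationary, and non-resonant couplings lie outside our analysis. The estimates are asymptotic and have not been optimized for laboratory sizes.

The exponent $1/4$ reflects two requirements of the construction. Dispersion restricts the number of packets to $n\lesssim\sqrt T$, and double occupation of a packet is negligible only if $n\mu^2\ll1$. We do not expect this exponent to be optimal. Closing the gap to the linear upper bound would require control of the gas at a fixed density, where three-body collisions can no longer be avoided.

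\end{document}
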